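\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{The}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\ee}{\mathsf e}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Do}{\mathring{\mathbb D}}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Stability for Maxwell-Stefan systems]{Stability of chemical equilibria in Maxwell-Stefan systems by the inverse function theorem}
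\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herberg, Meyries, Pr\"uss and Wilke proved that the positive equilibria of the mass-based Maxwell-Stefan system with reversible mass-action kinetics are stable in $W_p^{2-2/p}$, and that nearby solutions are global and converge exponentially to an equilibrium. A short proof of this theorem is given. The system is read as an equation for a constant plus an exponentially decaying function, and one application of the inverse function theorem produces the solution together with its limit. From parabolic theory only the $L_p$-theory of the scalar heat equation is needed. The equilibria need not be isolated, and every rate below an explicit spectral gap is obtained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The reactive Maxwell-Stefan system}
We recall the model of \cite{HMPW}, where its derivation can be found. A mixture of $N\geq 2$ species with molar masses $M_i>0$ and constant total density $\rho>0$ is at rest in a bounded domain $\Omega\subset\RR^n$ with $C^2$-boundary and outer normal $\nu$. Put $M=\diag(M_i)$, $\ee=(1,\ldots,1)^{\sf T}$ and
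$$\EE=\{\ee\}^\perp,\qquad \DD=\{y\in[0,1]^N:(y|\ee)=1\},\qquad \Do=\DD\cap(0,1)^N.$$
The unknown is the vector $y$ of \emph{mass fractions}. The \emph{diffusive fluxes} $J^\alpha\in\EE$ in the directions $x_\alpha$ obey the \emph{Maxwell-Stefan relations}
\begin{equation}\label{law}
B(y)J^\alpha=P(y)M^{-1}\partial_\alpha y,\qquad (B(y)v)_i=\sum_{j}f_{ij}(y_iv_j-y_jv_i),\qquad P(y)v=v-(v|\ee)y,
\end{equation}
with constant friction coefficients $f_{ij}=f_{ji}>0$. The diagonal coefficients cancel, and we set $f_{ii}=1$. If $(y|\ee)=1$, then $B(y)$ and $P(y)$ map into $\EE$. Let $\V$ be the relatively open set of those $y$ in this hyperplane for which $B(y)|_\EE$ is invertible.

The species take part in $m$ reversible reactions with stoichiometric vectors $\bnu_l^\pm\in\mathbb N_0^N$ and rate constants $k_l^\pm$. In multiindex notation, the \emph{mass-action kinetics} is
$$r(y)=\sum_{l=1}^m\big(k_l^-c^{\bnu_l^-}-k_l^+c^{\bnu_l^+}\big)\bnu_l,\qquad \bnu_l=\bnu_l^+-\bnu_l^-,\qquad c=\rho M^{-1}y.$$
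The set $\mathcal E$ of positive \emph{chemical equilibria} consists of all $y\in\Do$ with $k_l^-c^{\bnu_l^-}=k_l^+c^{\bnu_l^+}$ for every $l$. As in \cite{HMPW}, the hypothesis on the reactions is
\begin{equation}\label{R}\tag{\textbf{R}}
\mathcal E\neq\emptyset,\qquad (M\bnu_l|\ee)=0,\qquad k_l^\pm>0,\qquad l=1,\ldots,m.
\end{equation}
With the abbreviations
$$D(y)=-\rho^{-1}(B(y)|_\EE)^{-1}P(y)M^{-1}|_\EE,\qquad g(y)=\rho^{-1}Mr(y),$$
the mass balances $\rho\partial_ty+\sum_\alpha\partial_\alpha J^\alpha=Mr(y)$ in a closed vessel take the form
\begin{equation}\label{MS}\tag{MS}
\left\{\begin{aligned}
\partial_ty-\Div(D(y)\nabla y)&=g(y)&&\text{in }\Omega,\ t>0,\\
\partial_\nu y&=0&&\text{on }\partial\Omega,\ t>0,\\
y(0)&=y_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}

\subsection{Main results}
The analysis of Herberg, Meyries, Pr\"uss and Wilke leads up to the following result \cite[Theorem 4.3]{HMPW}. If \eqref{R} holds and $p>n+2$, then every $y_*\in\mathcal E$ is stable in $W_p^{2-2/p}$, and every solution starting near $y_*$ is global and converges exponentially in this norm to some $y_\infty\in\mathcal E$. We prove it in the quantitative form
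$$|y_\infty-y_*|+e^{\omega t}\|y(t)-y_\infty\|_{W_p^{2-2/p}}\leq C\|y_0-y_*\|_{W_p^{2-2/p}},\qquad t\geq0,$$
including existence and uniqueness of the solution (Theorem \ref{main}).

The difficulty is that $\mathcal E$ is in general a continuum, so that the linearization has a kernel and $y_\infty\neq y_*$. In \cite{HMPW} a local semiflow is first constructed from Perron-Frobenius theory, maximal regularity for normally elliptic systems and the abstract theory of quasilinear equations. The stationary solutions are then determined by a Lyapunov function, they are shown to form a manifold tangent to the kernel of the linearization, and zero is shown to be a semisimple eigenvalue. Finally, the generalized principle of linearized stability \cite{PSZ} is applied.

The present proof needs none of these steps. We look for the solution in the form
$$y(t,x)=y_*+z+u(t,x),$$
where $z$ is a constant vector and $u$ decays exponentially. Diffusion does not change the spatial mean of $y$, and the reactions move it only parallel to
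$$\Sigma=\spa\{M\bnu_1,\ldots,M\bnu_m\}\subset\EE.$$
We therefore require the mean of $u$ to lie in $\Sigma$. For such pairs $(z,u)$ the linearization of \eqref{MS} is invertible. It splits into a finite-dimensional equation for $z$ and a system of heat equations for $u$, coupled only in order zero, which is coercive by Poincar\'e's inequality. The nonlinearities are built from products and one inverse in a Banach algebra, so the inverse function theorem applies without further estimates.

Several ingredients are taken from earlier work. Constructing decaying solutions by the implicit function theorem is a version of the Lyapunov-Perron method, see Irwin \cite{Irwin}. The closest work in this respect is that of Pr\"uss, Simonett and Wilke \cite{PSW}, who use exponentially weighted spaces to obtain stable foliations for abstract quasilinear problems, assuming a normally hyperbolic manifold of equilibria. The weighted scalar product below is the one used for the eigenvalue problem in \cite{HMPW}. For diagonal diffusion, the $L_2$ spectral gap under the conservation laws is used by C\'aceres and Ca\~nizo \cite{CC}. Writing the friction as a sum of squares is classical \cite{Gio,STK}, and so are the properties of mass-action kinetics in Lemma \ref{kin}, see \cite{HJ}. Our contribution is the formulation in which these elementary facts suffice for the whole theorem.

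Among related results, Giovangigli \cite[Theorem 9.7.4]{Gio} treats an isolated equilibrium on $\RR^n$ by energy methods. For a closely related model without boundary equilibria, Daus, J\"ungel and Tang \cite{DJT} construct weak solutions for large data which converge exponentially in Lebesgue norms. Bothe \cite{Bothe26a,Bothe26b} obtains global strong solutions for large data in the absence of reactions, for additive friction coefficients and for three species. A version of the principle in \cite{PSZ} for interpolation spaces is due to Matioc and Walker \cite{MW}.
\smallskip

Sections \ref{sec:inv} and \ref{sec:stab} contain the proof of the theorem. Section \ref{sec:pos} is a supplement, not needed for this proof, which shortens the arguments of \cite{HMPW} for ellipticity and positivity when mass fractions vanish. The standard facts on which the proof relies are stated in the appendix.
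\smallskip

\textbf{Notations.} We write $(\cdot|\cdot)$ for the Euclidean scalar product, $\B(\EE)$ for the linear maps of $\EE$, $\bar u$ for the mean of $u$ over $\Omega$, and $\Div(K\nabla u)=\sum_\alpha\partial_\alpha(K\partial_\alpha u)$. Spaces of bounded continuous functions are denoted by $BC$. Throughout, $n+2<p<\infty$ and
$$W_p^{1,2}(I\times\Omega)=W_p^1(I;L_p(\Omega))\cap L_p(I;W_p^2(\Omega)),\qquad X=\{v\in W_p^{2-2/p}(\Omega;\EE):\partial_\nu v=0\}.$$
A \emph{solution} on $[0,T]$ is a function $y\in W_p^{1,2}((0,T)\times\Omega;\RR^N)$ which maps $[0,T]\times\overline\Omega$ into $\V$ and satisfies \eqref{MS}. A global solution is a solution on every $[0,T]$.

\section{Inversion of the Maxwell-Stefan relations}\label{sec:inv}

For $y\in\Do$ we consider the scalar product
$$\la v,w\ra_y=\sum_{i=1}^N\frac{v_iw_i}{M_iy_i},\qquad v,w\in\EE.$$

\begin{Lem}\label{diff}
Let $y\in\Do$. Then $y\in\V$, and $D(y)$ is self-adjoint and positive definite with respect to $\la\cdot,\cdot\ra_y$.
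\end{Lem}

\begin{proof}
For $v,w\in\EE$, the symmetry of $f_{ij}$ and the relation $(w|\ee)=0$ give
\begin{align}
-\sum_i(B(y)v)_i\frac{w_i}{y_i}&=\sum_{i<j}f_{ij}y_iy_j\Big(\frac{v_i}{y_i}-\frac{v_j}{y_j}\Big)\Big(\frac{w_i}{y_i}-\frac{w_j}{y_j}\Big)=:\beta(v,w),\label{id1}\\
\sum_i(P(y)M^{-1}v)_i\frac{w_i}{y_i}&=\la v,w\ra_y.\label{id2}
\end{align}
If $\beta(v,v)=0$, then $v$ is a multiple of $y$, and $(v|\ee)=0$ forces $v=0$. Thus $\beta$ is a scalar product on $\EE$, and $B(y)|_\EE$ is invertible. By the definition of $D(y)$ we have $\la v,w\ra_y=\rho\beta(D(y)v,w)$. Hence $D(y)$ is injective, and the form $\la v,D(y)w\ra_y=\rho\beta(D(y)v,D(y)w)$ is symmetric and positive definite.
\end{proof}

\section{Stability of equilibria}\label{sec:stab}

In this section we assume \eqref{R} and fix $y_*\in\mathcal E$. We equip $\EE$ with $\la\cdot,\cdot\ra=\la\cdot,\cdot\ra_{y_*}$, and denote the associated norms on $\EE$ and $L_2(\Omega;\EE)$ by $|\cdot|$ and $\|\cdot\|_2$. Further, let
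$$D_*=D(y_*),\qquad R=-g'(y_*)|_\EE.$$

\subsection{The kinetics}
The map $g$ is a polynomial with values in $\Sigma$. In particular, $R$ maps $\EE$ into $\Sigma$.

\begin{Lem}\label{kin}
The kinetics has the following properties.
\begin{itemize}
\item[a)] The zeros of $g$ in $\Do$ are exactly the points of $\mathcal E$.
\item[b)] $R$ is self-adjoint and positive semidefinite on $\EE$, and positive definite on $\Sigma$. In particular, $R\colon\Sigma\to\Sigma$ is bijective.
\end{itemize}
\end{Lem}

\begin{proof}
For $y\in\Do$ put $\sigma_l=M\bnu_l$, $\mu_i(y)=M_i^{-1}\log(y_i/y_{*i})$ and $\varphi_l(y)=(\mu(y)|\sigma_l)$. Since every reaction is balanced at $y_*$, we have $k_l^+c^{\bnu_l^+}=e^{\varphi_l(y)}k_l^-c^{\bnu_l^-}$. With $\kappa_l(y)=\rho^{-1}k_l^-c^{\bnu_l^-}>0$ this yields
\begin{equation}\label{g}
g=-\sum_l\kappa_l(e^{\varphi_l}-1)\sigma_l,\qquad (\mu|g)=-\sum_l\kappa_l(e^{\varphi_l}-1)\varphi_l\leq0.
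\end{equation}
So $g(y)=0$ if and only if all $\varphi_l(y)$ vanish, which is a). Since $\varphi_l(y_*)=0$ and $\varphi_l'(y_*)v=\la\sigma_l,v\ra$, the first formula gives $Rv=\sum_l\kappa_l(y_*)\la\sigma_l,v\ra\sigma_l$. This proves b), as the $\sigma_l$ span $\Sigma$.
\end{proof}

\subsection{The linear problem}
Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$ on $\Omega$ with Neumann conditions. Let $\omega_0$ be the smallest among the eigenvalues of $\lambda_1D_*+R$ on $\EE$ and those of $R$ on $\Sigma$. By Lemmas \ref{diff} and \ref{kin} we have $\omega_0>0$. Suppose that $u\in W_2^1(\Omega;\EE)$ has mean $\bar u\in\Sigma$, and write $u=\bar u+w$. Since $\bar w=0$, Poincar\'e's inequality for $D_*^{1/2}w$ shows that
\begin{equation}\label{gap}
\int_\Omega\Big(\sum_\alpha\la D_*\partial_\alpha u,\partial_\alpha u\ra+\la Ru,u\ra\Big)dx
\geq\int_\Omega\Big(\la(\lambda_1D_*+R)w,w\ra+\la R\bar u,\bar u\ra\Big)dx\geq\omega_0\|u\|_2^2.
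\end{equation}
Fix $\omega\in(0,\omega_0)$. We work in the Banach spaces
\begin{align*}
\FF_0&=\{h:\ e^{\omega t}h\in L_p(\RR_+\times\Omega;\EE),\ \ \bar h(t)\in\Sigma\text{ for a.e. }t\},\\
\FF_1&=\{u:\ e^{\omega t}u\in W_p^{1,2}(\RR_+\times\Omega;\EE),\ \ \partial_\nu u=0,\ \ \bar u(t)\in\Sigma\text{ for all }t\},
\end{align*}
normed by $\|e^{\omega t}h\|_{L_p}$ and $\|e^{\omega t}u\|_{W_p^{1,2}}$, and we put $X_\Sigma=\{v\in X:\bar v\in\Sigma\}$.

\begin{Lem}\label{lin}
The map $u\mapsto(\partial_tu-D_*\Delta u+Ru,\,u(0))$ is an isomorphism from $\FF_1$ onto $\FF_0\times X_\Sigma$.
\end{Lem}

\begin{proof}
For a large number $a\geq\omega_0$ and $\theta\in[0,1]$ let
$$L_\theta u=\big(\partial_tu-D_*\Delta u+\theta Ru+(1-\theta)au,\ u(0)\big).$$
By (A1), and since $\Delta u$ has mean zero, $L_\theta\colon\FF_1\to\FF_0\times X_\Sigma$ is bounded. We show that $L_1$ is invertible by the method of continuity (A4).

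\emph{Step 1.} In a basis of eigenvectors of $D_*$, with eigenvalues $d_k>0$, the problem $L_0u=(h,u_0)$ decouples into scalar Neumann problems for the components of $e^{\omega t}u$, with the operators $\partial_t-d_k\Delta+a-\omega$. For large $a$ these are uniquely solvable in $W_p^{1,2}(\RR_+\times\Omega)$ by (A2). The mean of the solution satisfies $\bar u'+a\bar u=\bar h\in\Sigma$ and $\bar u(0)\in\Sigma$, so it stays in $\Sigma$. Hence $L_0$ is an isomorphism.

\emph{Step 2.} Let $u\in\FF_1$ and $L_\theta u=(h,u_0)$. The constants below do not depend on $\theta$. As $L_0u=(h+\theta(a-R)u,u_0)$, Step 1 gives $\|u\|_{\FF_1}\leq C(\|h\|_{\FF_0}+\|u_0\|_X+\|u\|_{\FF_0})$. We estimate the last term by (A3) with small $\delta$ and absorb, to obtain
\begin{equation}\label{apriori}
\|u\|_{\FF_1}\leq C\big(\|h\|_{\FF_0}+\|u_0\|_X+\|e^{\omega t}u\|_{L_p(\RR_+;L_2)}\big).
\end{equation}
Testing the equation with $u$, we infer from \eqref{gap} and $a\geq\omega_0$ that $\frac12\frac{d}{dt}\|u\|_2^2+\omega_0\|u\|_2^2\leq\|h\|_2\|u\|_2$. Therefore
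$$e^{\omega t}\|u(t)\|_2\leq e^{-(\omega_0-\omega)t}\|u_0\|_2+\int_0^te^{-(\omega_0-\omega)(t-s)}e^{\omega s}\|h(s)\|_2\,ds.$$
By Young's convolution inequality and $L_p(\Omega)\hookrightarrow L_2(\Omega)$, the last term in \eqref{apriori} is at most $C(\|h\|_{\FF_0}+\|u_0\|_X)$. Thus $\|u\|_{\FF_1}\leq C\|L_\theta u\|$, and (A4) applies.
\end{proof}

\subsection{The nonlinear problem}
Note that $y_*+X$ contains every $y_0\in W_p^{2-2/p}(\Omega;\RR^N)$ with values in $\Do$ and $\partial_\nu y_0=0$, that is, all initial data admitted in \cite[Theorem 4.3]{HMPW}.

\begin{The}\label{main}
Assume \eqref{R}, and let $p>n+2$, $y_*\in\mathcal E$ and $0<\omega<\omega_0$. There are $\e,C>0$ with the following property. For each $y_0\in y_*+X$ with $\|y_0-y_*\|_{W_p^{2-2/p}}\leq\e$, problem \eqref{MS} has a global solution $y$. It takes values in $\Do$, it is the only solution on each interval $[0,T]$, and there is $y_\infty\in\mathcal E$ such that
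\begin{equation}\label{est}
|y_\infty-y_*|+e^{\omega t}\|y(t)-y_\infty\|_{W_p^{2-2/p}}\leq C\|y_0-y_*\|_{W_p^{2-2/p}},\qquad t\geq0.
\end{equation}
In particular, $y_*$ is stable in $W_p^{2-2/p}(\Omega;\RR^N)$.
\end{The}

\begin{proof}
For small $(z,u)\in\EE\times\FF_1$ write $y=y_*+z+u$ and define
$$\Phi(z,u)=\Big(g(y_*+z),\ \ \partial_tu-\Div(D(y)\nabla u)-g(y)+g(y_*+z),\ \ z+u(0)\Big).$$
Then $\Phi(0,0)=0$, and $y$ solves \eqref{MS} whenever $\Phi(z,u)=(0,0,y_0-y_*)$.

\emph{Step 1.} We show that $\Phi$ is a smooth map from a neighbourhood of zero into $\Sigma\times\FF_0\times X$. Write
$$g(y)-g(y_*+z)=G(z,u)u,\qquad G(z,u)=\int_0^1g'(y_*+z+su)|_\EE\,ds.$$
By (A1), $\FF_1$ embeds into $BC([0,\infty);C^1(\overline\Omega;\EE))$. Hence $B(y)|_\EE$, $P(y)M^{-1}|_\EE$ and $G(z,u)$ are continuous polynomials in $(z,u)$ with values in the Banach algebra
$$\mathcal A=BC\big([0,\infty);C^1(\overline\Omega;\B(\EE))\big).$$
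The element $B(y_*)|_\EE$ is invertible by Lemma \ref{diff}, and inversion is smooth in a Banach algebra. So $(z,u)\mapsto D(y)\in\mathcal A$ is smooth near zero. The bilinear maps $(K,u)\mapsto\Div(K\nabla u)$ and $(K,u)\mapsto Ku$ are bounded from $\mathcal A\times\FF_1$ to $e^{-\omega t}L_p(\RR_+\times\Omega;\EE)$. Thus the second component of $\Phi$ is smooth with values in the latter space. It lies in the closed subspace $\FF_0$, because the divergence has mean zero while $\bar u'$ and $g$ take values in $\Sigma$. The first component is a polynomial, and the third is linear and bounded.

\emph{Step 2.} Since $G(0,0)=-R$, the derivative at zero is
$$\Phi'(0,0)(z,u)=\big(-Rz,\ \ \partial_tu-D_*\Delta u+Ru,\ \ z+u(0)\big).$$
We claim that each $(\sigma,h,v)\in\Sigma\times\FF_0\times X$ has exactly one preimage. The third equation requires $z\in\bar v+\Sigma$. As $R\bar v\in\Sigma$ and $R$ is bijective on $\Sigma$, exactly one such $z$ satisfies $-Rz=\sigma$. For this $z$ we have $v-z\in X_\Sigma$, and Lemma \ref{lin} provides exactly one $u\in\FF_1$ with right-hand side $h$ and $u(0)=v-z$.

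By the inverse function theorem, for small $\e$ there is $(z,u)\in\EE\times\FF_1$ with
$$\Phi(z,u)=(0,0,y_0-y_*),\qquad |z|+\|u\|_{\FF_1}\leq C\|y_0-y_*\|_X.$$
Put $y_\infty=y_*+z$ and $y=y_\infty+u$. Then (A1), applied to $e^{\omega t}u$, gives \eqref{est}. In particular, $y_\infty$ and all values of $y$ belong to $\Do$ if $\e$ is small. Hence $y$ is a global solution, and $g(y_\infty)=0$ implies $y_\infty\in\mathcal E$ by Lemma \ref{kin}.

\emph{Step 3.} It remains to prove uniqueness. Choose a closed ball $U\subset\Do$ in $y_*+\EE$, centered at $y_*$, and $\gamma>0$ such that $\la D(\eta)v,v\ra\geq\gamma|v|^2$ for all $\eta\in U$ and $v\in\EE$. For small $\e$, the values of $y$ lie in the interior of $U$. Let $\tilde y$ be a solution on $[0,T]$ with $\tilde y(0)=y_0$, and let $\tau\leq T$ be maximal such that $\tilde y$ has values in $U$ on $[0,\tau]$. The difference $w=\tilde y-y$ satisfies
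$$\partial_tw=\Div\big(D(\tilde y)\nabla w+(D(\tilde y)-D(y))\nabla y\big)+g(\tilde y)-g(y).$$
Since $D$ and $g$ are Lipschitz on $U$ and $\nabla y$ is bounded, testing with $w$ yields
$$\frac12\frac{d}{dt}\|w\|_2^2+\gamma\|\nabla w\|_2^2\leq C\|w\|_2\|\nabla w\|_2+C\|w\|_2^2\qquad\text{a.e. on }(0,\tau).$$
By the inequalities of Young and Gronwall, $w=0$ on $[0,\tau]$. So $\tilde y(\tau)$ maps $\overline\Omega$ into the interior of $U$, and continuity forces $\tau=T$.
\end{proof}

\begin{Rem}
The description of the equilibria in \cite[Lemma 4.1 and Proposition 4.2]{HMPW} was not needed, but it is easily recovered. Testing the equation for a stationary solution with values in $\Do$ with $\mu(y)$ gives $\int_\Omega\sum_\alpha\la D(y)\partial_\alpha y,\partial_\alpha y\ra_y\,dx=\int_\Omega(\mu(y)|g(y))\,dx\leq0$ by \eqref{g}. So $y$ is a constant in $\mathcal E$. Moreover, by Lemma \ref{kin}, zero is a regular value of $g\colon\Do\to\Sigma$. Hence $\mathcal E$ is a manifold of dimension $N-1-\dim\Sigma$.
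\end{Rem}

\section{Vanishing mass fractions and positivity}\label{sec:pos}

The paper \cite{HMPW} also treats large data with vanishing components. The property of the model behind its local well-posedness theorem \cite[Theorem 3.2]{HMPW} is the following lemma. The rest of that theorem is general theory \cite{DHP03,KPW,PS}, which we neither use nor reprove. As in \cite{HMPW}, we exploit the rows of \eqref{law} that belong to absent species, but no induction over them is necessary.

\begin{Lem}
Let $y\in\DD$. Then $y\in\V$, and all eigenvalues of $D(y)$ are real and positive.
\end{Lem}

\begin{proof}
Let $0\neq v\in\EE+i\EE$, and denote complex conjugation by a star. There is a linear form $\ell$ on $\mathbb C^N$ with
$$\ell(-B(y)v)>0,\qquad \ell(P(y)M^{-1}v)>0.$$
Indeed, if $y_k=0\neq v_k$ for some $k$, take $\ell(\xi)=\xi_kv_k^*$. The two numbers are then $|v_k|^2\sum_jf_{kj}y_j$ and $|v_k|^2/M_k$. Otherwise $v$ is supported in $S=\{j:y_j>0\}$. In this case take $\ell(\xi)=\sum_{j\in S}\xi_jv_j^*/y_j$, and use \eqref{id1} and \eqref{id2} with $w=v^*$ and all indices restricted to $S$.

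It follows that $B(y)v\neq0$, so that $y\in\V$. If $D(y)v=\lambda v$, then $P(y)M^{-1}v=-\rho\lambda B(y)v$, and applying $\ell$ gives $\lambda>0$.
\end{proof}

We turn to the positivity result \cite[Theorem 3.4]{HMPW}. The splitting \eqref{split} below is that of Bothe \cite[Section 6]{Bothe11}. With the convention $f_{ii}=1$ it is uniformly parabolic near all of $\DD$, and neither the structure of $(B(y)|_\EE)^{-1}$ nor an approximating system is required.

\begin{Pro}
Let $r$ be any kinetics which is $C^1$ near $\DD$ and satisfies $(Mr|\ee)=0$, and suppose that $r_i(\eta)\geq0$ whenever $\eta\in\DD$ and $\eta_i=0$. Let $y$ be a solution of \eqref{MS} on $[0,T]$ with $y_0\geq0$.
\begin{itemize}
\item[a)] We have $y\geq0$ on $[0,T]\times\overline\Omega$.
\item[b)] If $y\in C^{1,2}((0,T]\times\overline\Omega)$ and $y_i(0,\cdot)\not\equiv0$, then $y_i>0$ on $(0,T]\times\overline\Omega$.
\end{itemize}
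\end{Pro}

\begin{proof}
As long as $y$ is close to $\DD$, the functions $b_i=\sum_jf_{ij}y_j$ are bounded below by a positive constant. For the flux $J_i=(J_i^1,\ldots,J_i^n)$, the $i$-th row of \eqref{law} then reads
\begin{equation}\label{split}
J_i=-a_i\nabla y_i+y_iV_i,\qquad a_i=\frac1{M_ib_i},\qquad V_i=\frac1{b_i}\sum_j\big(f_{ij}J_j+M_j^{-1}\nabla y_j\big),
\end{equation}
and $V_i$ is bounded by (A1).

\emph{Step 1.} Put $w_i=\min\{y_i,0\}$, and let $\eta\in\DD$ be the vector $y-w$ divided by the sum of its entries. Then $|y-\eta|\leq C|w|$ in the Euclidean norm, and $\eta_i=0$ wherever $w_i\neq0$. For $y$ close to $\DD$ this gives $r_i(y)w_i\leq C|w|^2$. Testing $\rho\partial_ty_i+\operatorname{div}J_i=M_ir_i(y)$ with $w_i$, we get
$$\frac\rho2\frac{d}{dt}\int_\Omega w_i^2\,dx+\int_\Omega a_i|\nabla w_i|^2\,dx\leq C\int_\Omega\big(|w_i||\nabla w_i|+|w|^2\big)dx.$$
We sum over $i$ and apply the inequalities of Young and Gronwall. It follows that if $y(t_0)\geq0$, then $w=0$ on a right neighbourhood of $t_0$. Since $y$ is continuous, this proves a).

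\emph{Step 2.} Moving the mass $y_i$ to another component yields a point of $\DD$ at which $r_i\geq0$. Hence $M_ir_i(y)\geq-Cy_i$, and by \eqref{split},
$$\rho\partial_ty_i-a_i\Delta y_i+(V_i-\nabla a_i|\nabla y_i)+(\operatorname{div}V_i+C)y_i\geq0,\qquad\partial_\nu y_i=0.$$
The coefficients are bounded on $[\delta,T]\times\overline\Omega$, and $y_i(\delta,\cdot)\not\equiv0$ for small $\delta>0$. By the strong maximum principle, a nonnegative supersolution with an interior zero vanishes at all earlier times. By Hopf's lemma, one that is positive in the interior has nonzero normal derivative at any zero on the lateral boundary \cite[Chapter 3]{PW}. Thus $y_i$ has no zero in $(\delta,T]\times\overline\Omega$, and b) follows.
\end{proof}

\appendix
\section{Standard facts}

Let $\Omega$ be a bounded $C^2$-domain and $n+2<p<\infty$. The first two facts are the $L_p$-theory of the scalar heat equation, see \cite{DHP07} and \cite[Sections 3.4 and 6.3]{PS}.

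\begin{itemize}
\item[(A1)] For $I=(0,T)$ with $0<T\leq\infty$ there are continuous embeddings
$$W_p^{1,2}(I\times\Omega)\hookrightarrow BC(\overline I;W_p^{2-2/p}(\Omega))\hookrightarrow BC(\overline I;C^1(\overline\Omega)).$$

\item[(A2)] For $d>0$ and all sufficiently large $a$, the map $u\mapsto(\partial_tu-d\Delta u+au,\,u(0))$ is an isomorphism from $\{u\in W_p^{1,2}(\RR_+\times\Omega):\partial_\nu u=0\}$ onto
$$L_p(\RR_+\times\Omega)\times\{v\in W_p^{2-2/p}(\Omega):\partial_\nu v=0\}.$$

\item[(A3)] For each $\delta>0$ there is $C_\delta$ such that $\|v\|_{L_p}\leq\delta\|v\|_{W_p^2}+C_\delta\|v\|_{L_2}$ for all $v\in W_p^2(\Omega)$. This is Ehrling's lemma for the compact embedding $W_p^2(\Omega)\hookrightarrow L_p(\Omega)$.

\item[(A4)] Let $L_0,L_1$ be bounded linear operators between two Banach spaces, and put $L_\theta=(1-\theta)L_0+\theta L_1$. Suppose that $\|u\|\leq C\|L_\theta u\|$ for all $u$ and all $\theta\in[0,1]$. If $L_0$ is surjective, then so is $L_1$, see \cite[Theorem 5.2]{GT}.
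\end{itemize}

\end{document}
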